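\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Hp}{\mathcal{H}^p}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Hardy spaces of QR mappings: a short proof]{Hardy spaces of quasiregular mappings:\\ a short proof of the maximal characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy spaces, multiplicity, non-tangential limits, non-tangential maximal function, quasiregular mappings}
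\subjclass[2020]{(Primary) 30C65 (Secondary) 30H10}

\begin{abstract}
Adamowicz and Gonz\'alez characterized the quasiregular mappings of the unit ball in $\Rn$ that belong to the Hardy space $\Hp$, $0<p<\infty$, by their boundary values and by their non-tangential maximal functions. They assumed a multiplicity condition, a two-sided growth estimate and the absence of zeros. We give a short proof which needs the multiplicity condition only. It rests on one submean value inequality for $\ln\ln(e+|f|)$. Rescaling $f$ in this inequality gives the maximal estimate, and translating $f$ gives the non-tangential limits.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball in $\Rn$, $n\geq2$, and let $\sigma$ be the surface measure on $\Sn=\partial B$, normalized to have total mass one. For $0<p<\infty$, the \emph{Hardy space} $\Hp$ consists of the mappings $f:B\to\Rn$ with
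\[
 \|f\|_{\Hp}:=\sup_{0<r<1}\Big(\int_{\Sn}|f(r\om)|^p\,\ud\sigma(\om)\Big)^{\frac1p}<\infty .
\]
We fix an aperture $\kappa>0$ and define the \emph{non-tangential maximal function} by
\[
 f^*(\om):=\sup_{x\in\Gamma(\om)}|f(x)|,\qquad \Gamma(\om):=\{x\in B:\ |x-\om|<(1+\kappa)(1-|x|)\}.
\]
The equivalence of $f\in\Hp$ and $f^*\in L^p$ was proved for analytic functions by Hardy and Littlewood~\cite{HL} and for quasiconformal mappings by Zinsmeister~\cite{Z}. Astala and Koskela~\cite{AK} gave another proof of the latter result, based on the modulus of curve families.

Adamowicz and Gonz\'alez~\cite[Theorem 1.1]{AG} extended this theorem to quasiregular mappings; see~\cite{AC} for later applications. Let $T_x$ be a M\"obius automorphism of $B$ with $T_x(x)=0$, and let $N(f,E):=\sup_{z\in\Rn}\#\big(E\cap f^{-1}(z)\big)$. Their first hypothesis is the \emph{multiplicity condition}: for some $M>0$ and $0\leq a<n-1$,
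\begin{equation}\label{cond-m}\tag{M}
 N\big(f\circ T_x^{-1},B(0,r)\big)\leq\frac{M}{(1-r)^a}\qquad\text{for all }x\in B,\ 0<r<1 .
\end{equation}
Their second hypothesis is that $f$ omits the origin and obeys the \emph{Miniowitz estimate}
\begin{equation}\label{est-min}\tag{Min}
 \frac1A\Big(\frac{1-|y|}{1+|y|}\Big)^{\alpha}\leq\frac{|f(T_x^{-1}(y))|}{|f(x)|}\leq A\Big(\frac{1+|y|}{1-|y|}\Big)^{\alpha}\qquad\text{for all }x,y\in B,
\end{equation}
where $A$ and $\alpha$ depend only on the dimension and the distortion.

Our goal is a simpler proof of their theorem. The proof makes no use of the second hypothesis, so we state the result without it.

\begin{theorem}\label{thm-main}
Let $n\geq2$ and let $f:B\to\Rn$ be a $K$-quasiregular mapping for which~\eqref{cond-m} holds with $0\leq a<n-1$. Then $f$ has a finite non-tangential limit $\tilde f(\om)$ at almost every $\om\in\Sn$, and for each $0<p<\infty$ the following are equivalent:
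\begin{itemize}
 \item[(1)] $f\in\Hp$,
 \item[(2)] $\tilde f\in L^p(\Sn)$,
 \item[(3)] $f^*\in L^p(\Sn)$.
\end{itemize}
More precisely, there is a constant $C=C(n,p,K,a,M,\kappa)$ such that
\begin{equation}\label{est-main}
 \|\tilde f\|_{L^p(\Sn)}\leq\|f\|_{\Hp}\leq\|f^*\|_{L^p(\Sn)}\leq C\|\tilde f\|_{L^p(\Sn)} .
\end{equation}
\end{theorem}

The statement in~\cite{AG} leaves the dependence on $M$ and on the fixed aperture implicit. Remark~\ref{rem-M} shows that the dependence on $M$ is unavoidable, even under~\eqref{est-min}.

The proof in~\cite{AG} studies $\ln|f|$. It shows that $|Df|/|f|\,\ud x$ is a Carleson measure (the Jones lemma), derives a Harnack inequality, and then invokes a maximal theorem of Zinsmeister~\cite[Proposition 1]{Z}. The boundary values come from a theorem of Koskela, Manfredi and Villamor~\cite[Theorem 4.1]{KMV}, which uses the theory of $\mathcal A$-harmonic functions. The Jones lemma needs~\eqref{est-min} because the gradient of $\ln|z|$ fails to be $n$-integrable both at $0$ and at $\infty$.

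We replace the logarithm by
\[
 \psi(t):=\ln\ln(e+t),\qquad t\geq0 .
\]
The gradient of $\psi(|z|)$ does belong to $L^n(\Rn)$. As a result, \eqref{cond-m} alone leads to the inequality
\[
 \psi(|f(x)|)\leq C_0+\fint_{S_x}\psi(|\tilde f|)\,\ud\sigma ,
\]
where $S_x$ is a boundary cap near $x$; see Proposition~\ref{prop-key}. This looks too weak to control powers of $|f|$. However, it holds with the same $C_0$ for all the mappings $(f-z)/\lambda$. A choice of $\lambda$ then gives the submean value inequality for every power of $|f|$, and a choice of $z$ gives the non-tangential limits. None of the results listed in the previous paragraph is needed.

Several ingredients are borrowed. The double logarithm is the classical example of an unbounded function with finite $n$-energy. Radial limits under growth conditions on the multiplicity go back to Martio and Rickman~\cite{MR}. The combination of a change of variables with H\"older's inequality in Lemma~\ref{lem-energy} appears in~\cite{KMV, LV} and in the proofs of the Jones lemma, \cite[Lemma 5.6]{AK} and \cite[Lemma 3.6]{AG}. The oscillation estimate on spheres goes back to Gehring~\cite{Ge}; see~\cite{MV} for such estimates in the study of boundary limits. Integration along the radii over a cap, and the passage from a submean value inequality to the maximal estimate, are as in~\cite{Z}, \cite[Section 4]{AK} and \cite[Proposition 3.9, Remark 4.2]{AG}. What we add is the use of $\psi$ together with the invariance of~\eqref{cond-m} under translations and dilations of the target.

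Section~\ref{sec-prel} lists the standard facts that we use, Section~\ref{sec-key} proves the key inequality, and Section~\ref{sec-main} deduces Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-prel}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $n,K,a$ and $M$. The symbol $\fint$ denotes an average.

\subsection{Quasiregular mappings}
A continuous mapping $f\in W^{1,n}_{loc}(B,\Rn)$ is \emph{$K$-quasiregular} if $|Df|^n\leq KJ_f$ almost everywhere, where $|Df|$ is the operator norm. We need two basic properties of such mappings, for which see~\cite[Section I.4]{Ric}. First, $f$ is open or constant, so it obeys the maximum principle
\begin{equation}\label{max-pr}
 |f(x)|\leq\max_{\partial B(x,s)}|f|,\qquad 0<s<1-|x| .
\end{equation}
Second, the change of variables formula shows that, for Borel sets $E\subset B$ and Borel functions $\rho\geq0$,
\begin{equation}\label{ch-var}
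 \int_E\rho(f)^n|Df|^n\,\ud y\leq K\int_E\rho(f)^nJ_f\,\ud y\leq K\,N(f,E)\int_{\Rn}\rho^n\,\ud z .
\end{equation}

\subsection{Sobolev functions on radii and spheres}
Let $v\in W^{1,n}_{loc}(B)$ be continuous, with scalar or vector values. Absolute continuity on lines, in polar coordinates, gives for almost every $\zeta\in\Sn$
\begin{equation}\label{acl}
 |v(t_2\zeta)-v(t_1\zeta)|\leq\int_{t_1}^{t_2}|Dv(t\zeta)|\,\ud t\qquad\text{whenever }0<t_1<t_2<1 .
\end{equation}
Spheres have dimension less than $n$, so Morrey's inequality applies on them. For every $x\in B$ and almost every $s\in(0,1-|x|)$ it reads
\begin{equation}\label{osc}
 \Big(\osc_{\partial B(x,s)}v\Big)^n\leq C(n)\,s\int_{\partial B(x,s)}|Dv|^n\,\ud S,
\end{equation}
where $\ud S$ is the area element.

\subsection{M\"obius automorphisms and the multiplicity condition}
For $x\in B$ we write
\[
 d:=1-|x|,\qquad Q_x:=B\cap B(x,2d),\qquad w_x(y):=\frac{1-|y|}{d} .
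\]
Note that $0<w_x<3$ on $Q_x$. We have the standard identity (see~\cite[Chapter II]{Ahl})
\[
 1-|T_x(y)|^2=\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2+(1-|x|^2)(1-|y|^2)} .
\]
For $y\in Q_x$ the numerator is at least $d^2w_x(y)$ and the denominator is at most $4d^2+12d^2$. Hence $1-|T_x|\geq w_x/32$ on $Q_x$, and~\eqref{cond-m} with $r=1-t/32$ gives
\begin{equation}\label{mult}
 N\big(f,\,Q_x\cap\{w_x>t\}\big)\lesssim t^{-a},\qquad 0<t<3 .
\end{equation}

\section{Multiplicity and boundary values of quasiregular mappings}\label{sec-key}

In this section $f$ is as in Theorem~\ref{thm-main}. We prove an integral estimate for the derivative of $f$, and deduce from it the existence of radial limits and the key inequality.

The function $\psi$ is an increasing homeomorphism of $[0,\infty)$ onto itself. Its derivative is $\psi'(t)=1/\big((e+t)\ln(e+t)\big)$, and since $n\geq 2$,
\begin{equation}\label{psi}
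 \int_{\Rn}\psi'(|z|)^n\,\ud z\leq C(n)\int_e^\infty\frac{\ud t}{t\,(\ln t)^n}<\infty .
\end{equation}
Set
\[
 u:=\psi(|f|),\qquad h:=\psi'(|f|)\,|Df| .
\]
Then $u$ is a continuous function in $W^{1,n}_{loc}(B)$, and $|\nabla u|\leq h$ almost everywhere.

\begin{lem}\label{lem-energy}
For every $x\in B$, with $d=1-|x|$, we have
\[
 \int_{B(x,d/2)}h^n\,\ud y\lesssim1\qquad\text{and}\qquad\int_{Q_x}h\,\ud y\lesssim d^{n-1}.
\]
\end{lem}

\begin{proof}
Let $w:=w_x$ and $b:=(a+n-1)/2$, so that $a<b<n-1$. We use Fubini's theorem, and then~\eqref{ch-var} with $\rho(z)=\psi'(|z|)$ together with~\eqref{mult} and~\eqref{psi}:
\[
 \int_{Q_x}h^nw^b\,\ud y=\int_0^3b\,t^{b-1}\int_{Q_x\cap\{w>t\}}h^n\,\ud y\,\ud t\lesssim\int_0^3t^{b-a-1}\,\ud t\lesssim1 .
\]
This proves the first estimate, because $w\geq\frac12$ on $B(x,d/2)\subset Q_x$.

The set $Q_x$ meets the sphere $\{|y|=1-\tau\}$ only if $0<\tau<3d$, and then in a set of area $\lesssim d^{n-1}$. Therefore H\"older's inequality and $b<n-1$ give
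\begin{align*}
 \int_{Q_x}h\,\ud y&\leq\Big(\int_{Q_x}h^nw^b\,\ud y\Big)^{\frac1n}\Big(\int_{Q_x}w^{-\frac b{n-1}}\,\ud y\Big)^{\frac{n-1}n}\\
 &\lesssim\Big(d^{n-1}\int_0^{3d}(\tau/d)^{-\frac b{n-1}}\,\ud\tau\Big)^{\frac{n-1}n}\lesssim d^{n-1}.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor-rad}
The radial limit $\tilde f(\zeta):=\lim_{t\to1}f(t\zeta)$ exists in $\Rn$ for almost every $\zeta\in\Sn$, and $\psi(|\tilde f|)\in L^1(\Sn)$.
\end{cor}

\begin{proof}
Lemma~\ref{lem-energy} with $x=0$ shows that $h\in L^1(B)$. By~\eqref{acl}, for almost every $\zeta$,
\[
 \sup_{1/2\leq t<1}\psi(|f(t\zeta)|)\leq u(\zeta/2)+\int_{1/2}^1h(t\zeta)\,\ud t,
\]
and the right-hand side is integrable over $\Sn$. Where it is finite, $f(t\zeta)$ stays bounded as $t\to1$, because $\psi$ tends to infinity. Then $\psi'(|f(t\zeta)|)$ is bounded away from zero, so $\int_{1/2}^1|Df(t\zeta)|\,\ud t<\infty$. Now~\eqref{acl} for $v=f$ shows that $\tilde f$ exists almost everywhere. The displayed inequality shows that $\psi(|\tilde f|)$ is integrable.
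\end{proof}

Given $x\in B$, write $x=|x|\xi$ with $\xi\in\Sn$ (any $\xi$ if $x=0$), and define the cap
\[
 S_x:=\Sn\cap B(\xi,d/8),\qquad d=1-|x| .
\]
Its measure is comparable to $d^{n-1}$.

\begin{prop}\label{prop-key}
There is a constant $C_0=C_0(n,K,a,M)$ such that, for all $x\in B$, $z\in\Rn$ and $\lambda>0$,
\begin{equation}\label{key}
 \psi\Big(\frac{|f(x)-z|}{\lambda}\Big)\leq C_0+\fint_{S_x}\psi\Big(\frac{|\tilde f-z|}{\lambda}\Big)\,\ud\sigma .
\end{equation}
\end{prop}

\begin{proof}
The mapping $(f-z)/\lambda$ is $K$-quasiregular and satisfies~\eqref{cond-m} with the same $a$ and $M$. So we may assume that $z=0$ and $\lambda=1$.

We first find a sphere around $x$ on which $u$ is not much smaller than $u(x)$. By the first estimate of Lemma~\ref{lem-energy} and Fubini's theorem, there is $s\in(d/4,d/2)$ for which~\eqref{osc} holds with $v=u$ and $\int_{\partial B(x,s)}|\nabla u|^n\,\ud S\lesssim1/d$. The oscillation of $u$ on this sphere is then at most a constant $C_1=C_1(n,K,a,M)$. By~\eqref{max-pr}, the maximum of $u$ on it is at least $u(x)$. Hence
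\begin{equation}\label{sphere}
 u\geq u(x)-C_1\qquad\text{on }\partial B(x,s).
\end{equation}

Next we follow the radii from this sphere to the boundary. Let $t_0:=|x|+d/8$, so that $\frac18\leq t_0<1$. For $\zeta\in S_x$ and $t_0\leq t<1$ we have
\[
 t-|x|\leq|t\zeta-x|<t-|x|+d/8 .
\]
Thus the segment $\{t\zeta:\ t_0\leq t<1\}$ lies in $Q_x$, starts in $B(x,d/4)$ and leaves $B(x,d/2)$. In particular it meets $\partial B(x,s)$. By~\eqref{sphere} and~\eqref{acl}, for almost every $\zeta\in S_x$,
\[
 u(x)\leq C_1+\psi(|\tilde f(\zeta)|)+\int_{t_0}^1h(t\zeta)\,\ud t .
\]
We average this over $S_x$. Since $t_0\geq\frac18$, polar coordinates and the second estimate of Lemma~\ref{lem-energy} give
\[
 \fint_{S_x}\int_{t_0}^1h(t\zeta)\,\ud t\,\ud\sigma(\zeta)\lesssim d^{1-n}\int_{Q_x}h\,\ud y\lesssim1,
\]
and~\eqref{key} follows.
\end{proof}

\section{Characterization of Hardy spaces}\label{sec-main}

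We now deduce Theorem~\ref{thm-main} from~\eqref{key}. We use two facts of real analysis on $\Sn$, see~\cite[Chapter I]{St}: the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^2$, and almost every point is a Lebesgue point of a given integrable function. Both apply to averages over the caps $S_x$. Indeed, if $x\in\Gamma(\om)$ and $d=1-|x|$, then
\begin{equation}\label{caps}
 S_x\subset\Sn\cap B\big(\om,(3+\kappa)d\big)\qquad\text{and}\qquad\sigma\big(\Sn\cap B(\om,(3+\kappa)d)\big)\leq C(n,\kappa)\,\sigma(S_x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\tilde f$ be the radial limit function from Corollary~\ref{cor-rad}.
\smallskip

\noindent{\bf The norm estimates.} The first inequality in~\eqref{est-main} is Fatou's lemma. The second holds because $r\om\in\Gamma(\om)$ for all $0<r<1$. For the third, assume that $\tilde f\in L^p(\Sn)$ and let $q:=p/2$. Choose $c_q>0$ such that $\psi(t)\leq c_q+t^q$ for all $t\geq0$. If $\lambda^q>\fint_{S_x}|\tilde f|^q\,\ud\sigma$, then~\eqref{key} with $z=0$ gives $\psi(|f(x)|/\lambda)\leq C_0+c_q+1$. That is,
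\[
 |f(x)|\leq C_2\lambda,\qquad C_2:=\psi^{-1}(C_0+c_q+1).
\]
Taking the infimum over such $\lambda$, we obtain
\[
 |f(x)|^q\leq C_2^q\fint_{S_x}|\tilde f|^q\,\ud\sigma\qquad\text{for all }x\in B .
\]
By~\eqref{caps} this implies $(f^*)^q\leq C\mathcal M(|\tilde f|^q)$ on $\Sn$. Consequently
\[
 \int_{\Sn}(f^*)^p\,\ud\sigma\leq C^2\int_{\Sn}\big(\mathcal M(|\tilde f|^q)\big)^2\,\ud\sigma\leq C'\int_{\Sn}|\tilde f|^p\,\ud\sigma,
\]
where $C$ and $C'$ depend only on $n,p,K,a,M$ and $\kappa$. This proves~\eqref{est-main}, and with it the equivalence of (1), (2) and (3).
\smallskip

\noindent{\bf The radial limits are non-tangential.} For $z\in\mathbb Q^n$ and integers $k\geq1$, the function $\psi(k|\tilde f-z|)$ is integrable, by Corollary~\ref{cor-rad} applied to $k(f-z)$. At almost every $\om\in\Sn$ the limit $\tilde f(\om)$ exists and all these countably many functions have a Lebesgue point. Fix such an $\om$. Given $k$, choose $z\in\mathbb Q^n$ with $k|\tilde f(\om)-z|<1$. By~\eqref{key} with $\lambda=1/k$ and by~\eqref{caps},
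\[
 \limsup_{\Gamma(\om)\ni x\to\om}\psi(k|f(x)-z|)\leq C_0+\psi(k|\tilde f(\om)-z|)\leq C_0+\psi(1).
\]
Hence
\[
 \limsup_{\Gamma(\om)\ni x\to\om}|f(x)-\tilde f(\om)|\leq\frac{\psi^{-1}\big(C_0+\psi(1)\big)+1}{k}.
\]
Letting $k\to\infty$, we see that $f(x)\to\tilde f(\om)$ as $x\to\om$ in $\Gamma(\om)$, whatever the aperture.
\end{proof}

We close with an example, not needed for the proof, which concerns the constant in Theorem~\ref{thm-main}.

\begin{remark}\label{rem-M}
The constant in~\eqref{est-main} must depend on $M$, even for $n=2$, $a=0$ and mappings that satisfy~\eqref{est-min}.

By Beurling and Ahlfors~\cite{BA}, there is a homeomorphism $\phi$ of the closed unit disc onto itself which is $K$-quasiconformal in $B$ for some $K$ and maps a subset of $\mathbb S^1$ of full measure onto a null set. Given $0<\ep<\frac14$, choose a compact set $E\subset\mathbb S^1$ with $\sigma(E)>1-\ep$ and $\sigma(\phi(E))=0$. By a theorem of Fatou (see~\cite[Chapter 6]{Ho}), there is a function $P$, continuous on $\overline B$ and analytic in $B$, with $P=1$ on $\phi(E)$ and $|P|<1$ elsewhere. Choose $k$ with $|P(\phi(0))|^k<\frac14$, and a polynomial $R$ with $|R-(1+\ep-P^k)|<\ep$ on $\overline B$. The $K$-quasiregular mapping $f:=R\circ\phi$ satisfies
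\[
 \operatorname{Re}f>0\ \text{ and }\ |f|\leq3\ \text{ on }\overline B,\qquad|f|\leq2\ep\ \text{ on }E,\qquad|f(0)|\geq\tfrac34 .
\]
In particular $R$ is not constant, so~\eqref{cond-m} holds with $a=0$ and $M=\deg R$. All the mappings $f\circ T_x^{-1}$ omit the ray $(-\infty,0]$. By~\cite[Theorem 3]{Mi}, this implies~\eqref{est-min} with $A$ and $\alpha$ depending only on $K$. Yet $\|f\|_{\Hp}\geq|f(0)|\geq\frac34$, whereas $\|\tilde f\|_{L^p(\mathbb S^1)}^p\leq(2\ep)^p+3^p\ep$, which tends to $0$ with $\ep$.
\end{remark}

\end{document}
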